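\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[body={13cm,21cm}]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\newcommand{\I}{\mathbb I}
\newcommand{\X}{\mathbf X}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Hom}{Hom}
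\DeclareMathOperator{\Cores}{Cor}

\begin{document}

\title[Admissible Groups for Multi-norm Tori]
{A Short Construction of Admissible Groups for Multi-norm Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{\it Abstract}

Wei and Xu proved that every integral model of a principal homogeneous
space of a multi-norm torus has an admissible group of ideles, and so
obtained an explicit finite Brauer-Manin obstruction which decides
whether the model has an integral point. We give a short self-contained
proof of their theorem. The admissible group is the stabilizer of the
model multiplied by a principal congruence subgroup.

\bigskip

{\it MSC classification} : 11D57, 11G35, 11R27, 11R37, 14F22

\bigskip

{\it Keywords} : admissible group, multi-norm torus, congruence
subgroup, ray class field, Brauer-Manin obstruction.

\section*{Introduction}

The Brauer-Manin obstruction for integral points of homogeneous spaces
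was studied by Colliot-Th\'el\`ene and Xu in \cite{CTX}. Harari
\cite{Ha} deduced from arithmetic duality that it is the only
obstruction for principal homogeneous spaces of tori. For multi-norm
tori, Wei and Xu \cite{WX1} constructed a finite subgroup of the Brauer
group which suffices for a given integral model $\X$. Their main
theorem, \cite[Theorem 1.10]{WX1}, is the existence of $\X$-admissible
groups of ideles. They carried the same construction over to groups of
multiplicative type in \cite{WX2}. Simpler admissible groups, attached
to ring class fields, are known for norm equations under additional
hypotheses on units (see \cite{LSD} and \cite{YL}).

The proofs in \cite{WX1} and \cite{WX2} multiply the local stabilizers
by groups of high powers of scalars. One must then show that the
product is open. A certain norm is next shown to be a global power, by
means of the class number, a theorem of Grunwald-Wang type and a
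Chebotarev argument which removes a sign. Finally its global root is
compared with its local roots, and this requires control of the roots
of unity at every bad prime.

Here we multiply the stabilizer by a principal congruence subgroup
instead. The product is obviously open. The norm in question is a unit,
so the class group plays no role. Its root only has to satisfy a
congruence, so there is nothing to compare. What remains is Chevalley's
theorem on units \cite[Th\'eor\`eme 1]{Ch}, which we prove in full. One
auxiliary prime takes the place of the Grunwald-Wang theorem, and also
of Chevalley's reduction to prime powers and his separate treatment of
the prime $2$. The only arithmetic facts quoted for the main theorem are
Hensel's lemma, the finite generation of the unit group, and the simple
pole of Dedekind zeta functions at $s=1$ (see \cite{Ne}).

Several ideas are borrowed. Correcting a norm by a scalar, and choosing
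one prime for each coset of units, come from \cite{WX1}. A form of
Chevalley's theorem also appears there as Corollary 1.9, although it is
not used for the main theorem. The passage to a cyclotomic extension in
Lemma \ref{power} is Chevalley's. The descent from that extension is a
variant of the argument for Schinzel's theorem on abelian binomials (see
\cite{Sc} and \cite{Le}). Injectivity statements of the same shape as
admissibility occur in the theory of Shimura varieties (see
\cite[Proposition 1.15]{De}), in which Chevalley's theorem is a standard
tool.

Section 1 contains the whole proof of the main theorem. In Section 2, we
derive the resulting criteria for integral points, in terms of ray class
fields and of the Brauer group. In Section 3, we compute the modulus for
some norm equations.

Throughout, $F$ is a number field with ring of integers $\fo_F$, set of
primes $\Omega_F$, adeles $\A_F$ and ideles $\I_F$. We write
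$\fp<\infty_F$ when $\fp$ is finite. The completions at $\fp$ are
$F_\fp$ and $\fo_{F_\fp}$, with $\fo_{F_\fp}=F_\fp$ for infinite $\fp$.
Given finite extensions $E_1,\dots,E_n$ of $F$, put
$$E=\prod_{i=1}^nE_i,\quad \fo_E=\prod_{i=1}^n\fo_{E_i},\quad
\I_E=\prod_{i=1}^n\I_{E_i},\quad N=\prod_{i=1}^nN_{E_i/F},\quad
l=\dim_FE .$$
We embed $F$ diagonally in $E$, so that $N(\eta)=\eta^l$ for
$\eta\in F$. Let $E_\fp=E\otimes_FF_\fp$ and
$\fo_{E_\fp}=\fo_E\otimes_{\fo_F}\fo_{F_\fp}$. The multi-norm torus is
$$G=\ker[N:R_{E/F}(\G_m)\longrightarrow\G_m].$$
Thus $G(F)$ and $G(\A_F)$ are the kernels of $N$ on $E^\times$ and on
$\I_E$. Finally, $\X$ denotes any separated scheme of finite type over
$\fo_F$ with generic fiber $X_F$ a principal homogeneous space of $G$.

\section{Construction of $\X$-admissible Groups by Congruences}

For $\fp<\infty_F$, the hypotheses on $\X$ make $\X(\fo_{F_\fp})$ a
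compact open subset of $X_F(F_\fp)$. We recall Definitions 1.1 and 1.3
of \cite{WX1}.

\begin{definition}
Put
$$\Stab_\A(\X)=\{(g_\fp)\in G(\A_F):\
g_\fp\X(\fo_{F_\fp})=\X(\fo_{F_\fp})\ \text{ for all }\fp<\infty_F\}.$$
An $\X$-admissible group is an open subgroup $\Xi$ of $\I_E$ which
contains $\Stab_\A(\X)$ and for which the natural homomorphism
$$G(\A_F)/G(F)\Stab_\A(\X)\longrightarrow \I_E/E^\times\Xi$$
is injective.
\end{definition}

A nonzero ideal $\fm$ of $\fo_F$ defines the open subgroup
$$W(\fm)=\{(w_\fp)\in\I_E:\ w_\fp\in\fo_{E_\fp}^\times\ \text{ and }\
w_\fp\equiv1 \bmod \fm\fo_{E_\fp}\ \text{ for all }\fp<\infty_F\}$$
of $\I_E$. The model $\X$ enters the proof only through the next lemma.

\begin{lem}\label{level}
There is a nonzero ideal $\fm$ of $\fo_F$ such that
\begin{equation}\label{m}
G(\A_F)\cap W(\fm)\subseteq\Stab_\A(\X).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathbf G$ be the kernel of $N$ on $R_{\fo_E/\fo_F}(\G_m)$. The
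action of $G$ on $X_F$ spreads out to a morphism
$\mathbf G\times\X\to\X$ away from a finite set $S$ of finite primes. So
for finite $\fp\notin S$, the group $G(F_\fp)\cap\fo_{E_\fp}^\times$
maps $\X(\fo_{F_\fp})$ into itself. For $\fp\in S$, the same is true of
the group $G(F_\fp)\cap(1+\fp^{e_\fp}\fo_{E_\fp})$ for some
$e_\fp\geq1$, because the action is continuous and $\X(\fo_{F_\fp})$ is
compact and open. A group which maps a set into itself stabilizes it.
Hence $\fm=\prod_{\fp\in S}\fp^{e_\fp}$ satisfies (\ref{m}).
\end{proof}

The following two lemmas prove Chevalley's theorem in the form that we
need.

\begin{lem}\label{power}
Let $k$ be a positive integer. Choose a finite prime $\fq\nmid k$ of
$F$, and put $q=\#(\fo_F/\fq)$ and $r=k(q-1)$. If
$\varepsilon\in\fo_F^\times$ is an $r$-th power modulo every finite
prime $\fp\nmid r$, then $\varepsilon\in(\fo_F^\times)^k$.
\end{lem}

\begin{proof}
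By Hensel's lemma, $x^r-\varepsilon$ has a root in $F_\fp$ for every
finite $\fp\nmid r$. Since $\fq\nmid r$, it has a root
$\alpha\in F_\fq$. Inside an algebraic closure of $F_\fq$, let
$K=F(\mu_r)$ and let $L=K(\alpha)$, the splitting field of
$x^r-\varepsilon$ over $K$. This polynomial splits over $K_\fP$ for
every finite prime $\fP\nmid r$ of $K$, so all these primes split
completely in $L$. Thus $\zeta_L(s)$ and $\zeta_K(s)^{[L:K]}$ agree up
to finitely many Euler factors. Comparing the poles at $s=1$ gives
$L=K$.

Therefore $F(\alpha)$ lies in the abelian extension $K/F$, and so is
Galois over $F$. For $\sigma\in\Gal(F(\alpha)/F)$, the quotient
$\sigma(\alpha)/\alpha$ is an $r$-th root of unity in
$F(\alpha)\subseteq F_\fq$. Since $\fq\nmid r$, the $r$-th roots of
unity in $F_\fq$ inject into $(\fo_F/\fq)^\times$, and hence
$(\sigma(\alpha)/\alpha)^{q-1}=1$. It follows that
$\beta=\alpha^{q-1}$ belongs to $F$. It satisfies
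$\beta^k=\varepsilon$, and so it is a unit.
\end{proof}

\begin{lem}\label{units}
For every nonzero ideal $\fm$ of $\fo_F$, there is a nonzero ideal
$\ff\subseteq\fm$ such that
\begin{equation}\label{f}
\{\varepsilon\in\fo_F^\times:\ \varepsilon\equiv1\bmod\ff\}\subseteq
\{\eta^l:\ \eta\in\fo_F^\times,\ \eta\equiv1\bmod\fm\}.
\end{equation}
\end{lem}

\begin{proof}
Let $t=\#(\fo_F/\fm)^\times$ and $k=lt$, and take $r$ as in Lemma
\ref{power}. The group $\fo_F^\times/(\fo_F^\times)^r$ is finite. For
each coset $C$ of $(\fo_F^\times)^r$ which is not contained in
$(\fo_F^\times)^k$, Lemma \ref{power} gives a prime $\fp_C$ modulo which
one element of $C$, and hence every element, fails to be an $r$-th
power. Let $\ff$ be the intersection of $\fm$ with all the $\fp_C$.

A unit $\varepsilon\equiv1\bmod\ff$ is an $r$-th power modulo each
$\fp_C$, so it lies in none of these cosets. Hence
$\varepsilon=\beta^{lt}$ with $\beta\in\fo_F^\times$, and
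$\eta=\beta^t$ is congruent to $1$ modulo $\fm$.
\end{proof}

We can now prove \cite[Theorem 1.10]{WX1}.

\begin{thm}\label{main}
Every $\X$ has an $\X$-admissible group. More precisely, if
$\ff\subseteq\fm$ are nonzero ideals of $\fo_F$ satisfying (\ref{m}) and
(\ref{f}), then
$$\Xi=\Stab_\A(\X)\cdot W(\ff)$$
is $\X$-admissible.
\end{thm}

\begin{proof}
Such ideals exist by Lemmas \ref{level} and \ref{units}. The group $\Xi$
contains $\Stab_\A(\X)$, and it is open because it contains $W(\ff)$.
To prove injectivity, suppose that $g\in G(\A_F)$ can be written as
$$g=asw\quad\text{with}\quad a\in E^\times,\ \ s\in\Stab_\A(\X),\ \
w\in W(\ff).$$
Then $N(a)=N(w)^{-1}$. The left side lies in $F^\times$, and the right
side is a unit congruent to $1$ modulo $\ff$ at every finite prime. By
(\ref{f}), there is a unit $\eta\equiv1\bmod\fm$ of $\fo_F$ with
$N(a)=\eta^l=N(\eta)$. Thus $a\eta^{-1}\in E^\times$ and
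$\eta w\in W(\fm)$ both have norm $1$. By (\ref{m}),
\[
g=(a\eta^{-1})\cdot s\cdot(\eta w)\in G(F)\Stab_\A(\X).\qedhere
\]
\end{proof}

\begin{rem}
The construction is explicit. The ideal $\ff$ depends only on $F$, $l$
and $\fm$. Given generators of $\fo_F^\times$, one lists the cosets $C$
and finds each $\fp_C$ by testing the primes in turn. Lemma \ref{power}
guarantees that this process stops.
\end{rem}

\section{Ray Class Fields and Finite Brauer-Manin Obstruction}

We now apply Theorem \ref{main} to integral points. The deductions are
those of \cite[Corollary 1.6 and Proposition 2.4]{WX1}, and with our
choice of $\Xi$ the abelian extensions involved are ray class fields.

As in \cite{WX1}, assume that $X_F(F)\neq\emptyset$ and fix
$P\in X_F(F)$. Let $f:X_F\to G$ be the isomorphism defined by $x=f(x)P$.
Its coordinates $f_i$ are invertible functions on $X_F\times_FE_i$, and
they induce maps
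$$f_i:\ \prod_{\fp\in\Omega_F}\X(\fo_{F_\fp})\longrightarrow\I_{E_i}.$$
Take $\ff$ as in Theorem \ref{main}. Let $K_i$ be the ray class field of
$E_i$ for the modulus $\ff\fo_{E_i}$, with no infinite part, and let
$\psi_i:\I_{E_i}\to\Gal(K_i/E_i)$ be the Artin map. By the definition of
these fields, $\prod_{i=1}^n\ker\psi_i=E^\times W(\ff)$.

\begin{cor}\label{artin}
The set $\X(\fo_F)$ is nonempty exactly when some
$x\in\prod_{\fp\in\Omega_F}\X(\fo_{F_\fp})$ satisfies
$\psi_i(f_i(x))=1$ for $1\leq i\leq n$.
\end{cor}

\begin{proof}
A point $x\in\X(\fo_F)$ has $f(x)\in E^\times$, so it satisfies the
condition. Conversely, the condition says that
$f(x)\in G(\A_F)\cap E^\times W(\ff)$. Theorem \ref{main} gives
$f(x)=\rho s$ with $\rho\in G(F)$ and $s\in\Stab_\A(\X)$. The rational
point $\rho P=s^{-1}x$ then lies in $\X(\fo_{F_\fp})$ for every $\fp$.
It therefore extends over a Zariski neighborhood of each finite prime,
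and these extensions glue because $\X$ is separated.
\end{proof}

For $\chi\in\Hom(\Gal(K_i/E_i),\Q/\Z)$, let $\delta\chi\in H^2(E_i,\Z)$
be its coboundary, and put
$$A_{i,\chi}=\Cores_{E_i/F}(f_i\cup\delta\chi)\in
\Br_1(X_F)=\ker[\Br(X_F)\to\Br(X_F\times_F\bar F)].$$
These classes are finite in number and of finite order, so they generate
a finite group $B$.

\begin{prop}
The set $\X(\fo_F)$ is nonempty exactly when some
$x=(x_\fp)\in\prod_{\fp\in\Omega_F}\X(\fo_{F_\fp})$ satisfies
$\sum_{\fp}\inv_\fp A(x_\fp)=0$ for all $A\in B$.
\end{prop}

\begin{proof}
We use two facts of local class field theory (see \cite[Chapters XI and
XIV]{Se}): corestriction preserves invariants, and the invariant of
$b\cup\delta\chi$ is the value of $\chi$ on the norm residue symbol of
$b$. They give
$$\sum_{\fp\in\Omega_F}\inv_\fp A_{i,\chi}(x_\fp)
=\sum_{\fP\in\Omega_{E_i}}\inv_\fP(f_i(x)_\fP\cup\delta\chi)
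=\chi(\psi_i(f_i(x))).$$
So $x$ is orthogonal to $B$ if and only if $\psi_i(f_i(x))=1$ for all
$i$, and Corollary \ref{artin} applies.
\end{proof}

\section{Examples for Norm Equations}

Let $c\in\fo_F$ be nonzero, and let $\X$ be the fiber over $c$ of the
norm $R_{\fo_E/\fo_F}(\G_a)\to\G_a$. Its integral points are the
solutions of
$$N_{E_1/F}(x_1)\cdots N_{E_n/F}(x_n)=c\quad\text{with}\quad
x_i\in\fo_{E_i}.$$
Local units of norm $1$ permute the local solutions, so (\ref{m}) holds
with $\fm=\fo_F$. Theorem \ref{main} therefore applies to any nonzero
$\ff$ such that every unit congruent to $1$ modulo $\ff$ is an $l$-th
power.

\begin{exa}
If $F$ is $\Q$ or an imaginary quadratic field, one can take
$\ff=3\fo_F$ for all $E_1,\dots,E_n$ and all $c$.
\end{exa}

\begin{proof}
Every unit $\varepsilon$ is a root of unity, so
$|N_{F/\Q}(\varepsilon-1)|<3^{[F:\Q]}$. Hence
$\varepsilon\equiv1\bmod3$ forces $\varepsilon=1$.
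\end{proof}

\begin{exa}
If $F=\Q(\sqrt2)$, one can take $\ff=7\fo_F$ for all quadratic
extensions $E/F$ and all $c$.
\end{exa}

\begin{proof}
The nontrivial classes of $\fo_F^\times/(\fo_F^\times)^2$ are those of
$-1$, $-1-\sqrt2$ and $1+\sqrt2$. The reduction $\sqrt2\mapsto3$ modulo
$7$ sends the first two to $6$ and $3$, and the reduction
$\sqrt2\mapsto4$ sends the third to $5$. None of these is a square
modulo $7$. So a unit congruent to $1$ modulo $7$ is a square.
\end{proof}

\end{document}
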